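# Nonlinear π-theorem for the Rosen-Zener model of cold molecule formation

Claude

*Autonomous unpublished manuscript*

We study the association of a Bose-Einstein condensate by a hyperbolic-secant pulse of constant detuning. We prove that for every non-zero detuning there is an infinite sequence of field amplitudes at which the condensate returns exactly to the all-atomic state. This settles a conjecture that was based on numerical evidence. We then solve the strong coupling limit at arbitrary fixed detuning, with an error inversely proportional to the amplitude. Apart from a discrete and possibly empty set of detunings, the final molecular probability is an asymptotically periodic function of one phase, which contains the pulse area and its logarithm. At small detuning we obtain explicit formulas for the time evolution and the return amplitudes, uniformly in the amplitude. The constant $2^{-1/4}$ of the known elliptic approximation is replaced by the exact value $7\zeta(3)/\pi^2$.

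## 1. Introduction

Coherent photoassociation of a condensate is described, in the two-mode mean-field approximation, by

$$i\frac{da_1}{dt}=Ue^{-i\delta}\bar a_1a_2,\qquad i\frac{da_2}{dt}=\frac U2e^{i\delta}a_1^2,\qquad |a_1|^2+2|a_2|^2=1. \tag{1}$$

The molecular state probability is $p=|a_2|^2$, and $p(-\infty)=0$. We consider the Rosen-Zener field

$$U=U_0\operatorname{sech}t,\qquad \delta=2\delta_0t . \tag{2}$$

For a linear two-state system this field gives the transition probability $\sin^2(\pi U_0)\operatorname{sech}^2(\pi\delta_0)$ [1]. The return to the initial state at integer $U_0$ is known as the π-theorem. In the linear theory such returns are tied to the time symmetry of the pulse [2,3], and they have also been computed for a chirped Rosen-Zener field [4].

The nonlinear problem (1), (2) was studied by Ishkhanyan, Sokhoyan, Joulakian and Suominen [5], following [6]. At large detuning they found an adiabatic solution with $p<1/6$. At small detuning they proposed

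$$p\approx p_1\operatorname{sn}^2\!\big(\sqrt{p_2}\,U_0z;\,p_1/p_2\big),\qquad p_{1,2}=\tfrac12\mp2^{-1/4}\delta_0,\qquad z=2\arctan e^t . \tag{3}$$

The constant came from adjusting a trial term, and the formula was checked numerically. Neither approximation has an error estimate, and neither covers intermediate detuning. The same authors observed nearly periodic approximate returns and suggested that a modified π-theorem holds. We know of no proof. Related work treats a cubic nonlinearity [7], or applies adiabatic invariants to resonance crossing in system (1) [8].

We prove the π-theorem for all $\delta_0\ne0$. This condition is necessary, since $2p(+\infty)=\tanh^2(\pi U_0/\sqrt2)$ at exact resonance. We also derive a strong coupling solution for any fixed detuning, and an explicit small detuning solution for any amplitude.

The tools are classical. We use the elliptic solution for a constant field [9], averaging over one phase [10], and the view of a strong pulse as two Demkov-type edges [11]. That the leading edge controls the nonlinear evolution was pointed out in [5], and our formulas make this quantitative.

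## 2. Condition of complete return

The substitution $(a_1,a_2)\to(\bar a_1,-\bar a_2)$ reverses the sign of $\delta_0$, so we take $\delta_0>0$. Put $\Delta=2\delta_0$ and $g=U_0/\sqrt2$. The amplitude $a_1$ never vanishes, because $|da_1/dt|\le U|a_1|$. Hence we may define

$$w=x+iy=-\sqrt2\,e^{-i\delta}a_2\,\bar a_1/a_1,\qquad P=|w|^2=2p .$$

System (1) gives

$$\frac{dw}{dt}=-i\Delta w+ig\operatorname{sech}t\,\big(1-2|w|^2-w^2\big). \tag{4}$$

The equation for $we^{i\Delta t}$ has integrable coefficients. This quantity therefore has limits at $t=\pm\infty$, either limit determines the solution, and the solution depends analytically on $g$ and $\Delta$.

We pass to the variable $s=2g\arctan e^t$, which runs from $0$ to $S=\pi g$. With a prime denoting $d/ds$,

$$x'=y(\varepsilon+2x),\qquad y'=1-3x^2-y^2-\varepsilon x,\qquad \varepsilon=\frac{\Delta}{g\sin(s/g)} . \tag{5}$$

These are Hamilton's equations for $H=\varepsilon P/2-Q$, where $Q=x(1-P)$. Direct differentiation gives $P'=2y(1-P)$ and $Q'=\varepsilon P'/2$. The first relation implies

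$$P\le\tanh^2s . \tag{6}$$

The second shows that $k=Q-\varepsilon P/2$ and $h=k+\varepsilon/2$ obey

$$k'=-\tfrac12\varepsilon'P,\qquad k(0)=0,\qquad h'=\tfrac12\varepsilon'(1-P). \tag{7}$$

If $w(s)$ solves (5), so does its *mirror image* $\bar w(S-s)$. When $y(S/2)=0$ the two coincide, and then $P(S)=P(0)=0$. Conversely, if $P(S)=0$, both start from zero and therefore coincide. Thus

$$p(+\infty)=0\iff y(S/2)=0 . \tag{8}$$

By (4), $y(S/2)$ is a real-analytic function of $g$, equal to $\frac\pi2g\operatorname{sech}(\pi\delta_0)+O(g^2)$ near $g=0$. So the return amplitudes have no finite accumulation point. The task is to show that there are arbitrarily large ones.

## 3. Strong coupling limit

In this section $\delta_0$ is fixed, and constants in estimates may depend on it. Put

$$\kappa=g^{-2},\qquad \tau=t+\ln2g=\ln\!\big[2g\tan(s/2g)\big].$$

The coupling in (4) equals $e^\tau/(1+\kappa e^{2\tau}/4)$. Hence $x$ and $y$ at fixed $s$ are holomorphic in $\kappa$ near zero. Likewise, for any solution of (5), $P(0)$ is a smooth function of $\kappa$ and of the data at a fixed $s>0$.

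At $\kappa=0$ we have $\varepsilon=\Delta/s$ on $0<s<\infty$. We call this the *edge problem*, and its solution with $w(0)=0$ the *edge solution*. It does not involve $U_0$. By (6) and (7), along it $Q$ tends to

$$Q_\infty=\delta_0\int_0^\infty\frac{P}{s^2}\,ds,\qquad 0<Q_\infty\le\gamma\delta_0, \tag{9}$$

where

$$\gamma=\int_0^\infty\frac{\tanh^2s}{s^2}\,ds=\frac{14\zeta(3)}{\pi^2}.$$

The last integral follows by summing the residues at $s=i\pi(j+\frac12)$.

In the unit disc $Q\le Q_*=2/(3\sqrt3)$, with equality only at the *centre* $(x,y)=(1/\sqrt3,0)$. We call $\delta_0$ *regular* if $Q_\infty<Q_*$, and *exceptional* otherwise. By (9), every $\delta_0\le0.225$ is regular.

***Regular detuning case.***

For $\varepsilon=0$, $Q$ is conserved and $P'^2/4=P(1-P)^2-Q^2$. For $0<Q<Q_*$ this cubic has roots $P_0<1/3<P_1<1<P_2$. The orbit is a closed curve on which

$$P=P_0+(P_1-P_0)\operatorname{sn}^2\!\Big(\frac{K(m)}{\pi}\varphi_0;\,m\Big),\qquad m=\frac{P_1-P_0}{P_2-P_0}. \tag{10}$$

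Here $\varphi_0$ is the angle variable, and $y=0$ exactly when $\varphi_0\in\pi\mathbb Z$. The period and the time average of $P$ are

$$T=\frac{2K(m)}{\sqrt{P_2-P_0}},\qquad \langle P\rangle=P_2-(P_2-P_0)\frac{E(m)}{K(m)},$$

where $K$ and $E$ are the complete elliptic integrals. In terms of the action $I$, write $-Q=H_0(I)$, $\nu=dH_0/dI=2\pi/T$ and $\mu=\frac12\,d\langle P\rangle/dI$.

We work near the orbit $Q=Q_\infty$, on $s_*\le s\le S/2$ with $s_*$ large and fixed. There

$$\varepsilon^{(j)}=O(s^{-1-j}),\qquad \partial_\kappa\varepsilon^{(j)}=O(s^{1-j}),\qquad \tau=O(\ln s),\qquad \partial_\kappa\tau=O(s^2).$$

Assign the weight $j+1$ to $\varepsilon^{(j)}$. Say that a function has weight $\ell$ if it is a finite sum of monomials in $\varepsilon,\varepsilon',\dots$ of weight at least $\ell$, with smooth coefficients. Such a function is $O(s^{-\ell})$, and its $\kappa$-derivative is $O(s^{2-\ell})$.

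One step of canonical averaging [10] removes the angle dependence at weight $\ell$. It leaves angle-dependent terms of weight $\ell+1$, because $\partial_s$ raises the weight. After three steps we have variables $(I,\varphi)$, differing from the original action and angle by terms of weight 1. In them the Hamiltonian is

$$H_0(I)+\tfrac12\varepsilon\langle P\rangle+H_2(I,s)+R(I,\varphi,s),$$

where $H_2$ has weight 2 and $R$ has weight 4.

Let $\psi=\varphi-\nu(I)s-\mu(I)\Delta\tau$. Since $\Delta\tau'=\varepsilon$,

$$I'=-R_\varphi,\qquad \psi'=\partial_IH_2+R_I+(\nu_Is+\mu_I\Delta\tau)R_\varphi . \tag{11}$$

Write this as $Z'=X(Z,s,\kappa)$ with $Z=(I,\psi)$. The bounds above give

$$X=O(s^{-2}),\qquad \partial_ZX=O(s^{-2}),\qquad \partial_\kappa X=O(1).$$

Two consequences follow.

First, at $\kappa=0$, $Z$ has a limit $Z_\infty=(I_\infty,\psi_\infty)$, with $I-I_\infty=O(s^{-3})$ and $\psi-\psi_\infty=O(s^{-1})$. The map $Z(s_*)\mapsto Z_\infty$ is $C^1$-close to the identity, so it has a Lipschitz inverse.

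Second, let $Z(s_*)$ depend smoothly on $\kappa$. Gronwall's inequality gives $\partial_\kappa Z=O(s)$, so $\partial_\kappa\varphi=O(s^2)$. The first equation of (11) then gives $(\partial_\kappa I)'=O(s^{-2})$, so $\partial_\kappa I=O(1)$. Integrating in $\kappa$ from zero and using $\kappa s^2\le\pi^2/4$, we obtain

$$I=I_\infty+O(s^{-3}+\kappa),\qquad \varphi_0=\nu(I_\infty)s+\mu(I_\infty)\Delta\tau+\psi_\infty+O(1/s). \tag{12}$$

From now on $Z_\infty$ refers to the edge solution, and $T$, $m$, $P_i$, $\nu$, $\mu$ are evaluated at $Q=Q_\infty$. Since $dQ/dI=-\nu$, the phase in (12) is

$$\Theta(t)=\frac{2\pi}{T}\Big[s(t)+\beta\big(t+\ln(\sqrt2\,U_0)\big)\Big]+\psi_\infty,\qquad \beta=-\delta_0\frac{d\langle P\rangle}{dQ}. \tag{13}$$

At the peak of the pulse, $\varphi_0=\Theta(0)+O(1/g)$. Along the peak, $d/dg=\frac\pi2\partial_s-2g^{-3}\partial_\kappa$. The same bounds give $dI/dg=O(g^{-3})$ and $d\psi/dg=O(g^{-2})$, and hence

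$$\frac{d\varphi_0}{dg}=\frac{\pi\nu}2+O(1/g)>0 .$$

By (8), there is exactly one return each time $\varphi_0$ passes a multiple of $\pi$.

For the second half of the pulse we use the mirror image. At the peak it has the opposite angle $\varphi_0$ and the same value of $H$. Because $H=H_0(I)+\varepsilon\langle P\rangle/2+O(s^{-2})$, its action $I$ differs from that of our solution by $O(\kappa)$.

Now apply (12) to the mirror image, keeping its data $Z(s_*)$ fixed as $\kappa$ varies. Comparison at the peak shows that its limit data are

$$\big(I_\infty+O(\kappa),\ \ \psi_\infty-2\Theta(0)+O(1/g)\big). \tag{14}$$

Its phase at time $-t$ is therefore $-\Theta(t)$, up to $O(1/(S-s))$. Since (10) is even in $\varphi_0$, the same formula for $P$ holds on both halves of the pulse.

The initial population of the mirror image is $2p(+\infty)$, and it is a Lipschitz function of $\kappa$ and the data (14). Define $2F(\theta)$ as the value $P(0)$ of the solution of the edge problem with limit data $(I_\infty,\psi_\infty-2\theta)$. The function $F$ is continuous and $\pi$-periodic. By uniqueness of the edge solution, it vanishes exactly at the multiples of $\pi$. Noting that $\min(s,S-s)\ge g\operatorname{sech}t$, we arrive at the first result.

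**Result 1.** *Let $\delta_0$ be regular. As $U_0\to\infty$, uniformly in $t$,*

$$2p(t)=P_0+(P_1-P_0)\operatorname{sn}^2\!\Big(\frac{K(m)}\pi\Theta(t);\,m\Big)+O\Big(\frac{\cosh t}{U_0}\Big), \tag{15}$$

*and*

$$p(+\infty)=F\big(\Theta(0)\big)+O(1/U_0). \tag{16}$$

*The large return amplitudes correspond one-to-one to the large integers $n$, through*

$$\frac{\pi U_0}{\sqrt2}+2\beta\ln(\sqrt2\,U_0)=\Big(n-\frac{\psi_\infty}\pi\Big)T+O(1/n). \tag{17}$$

Equation (16) is the nonlinear counterpart of the Rosen-Zener formula. The spacing of the returns tends to $\sqrt2\,T/\pi$ and depends on the detuning.

Since $P_1>1/3$ and $\max F>0$, two adiabatic conclusions of [5] are only approximate at any regular detuning. For large $U_0$ the probability exceeds $1/6$ during the pulse, and $p(+\infty)$ does not tend to zero as $U_0\to\infty$.

***Exceptional detuning case.***

Here the edge solution tends to the centre, and the angle variable is of no use. We compare the motion with a non-oscillating solution, constructed for complex $s$ and $g$.

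In the variables $z_\pm=\sqrt3x-1\pm iy$, Eqs. (5) read

$$z_\pm'=\mp2iz_\pm+G_\pm(z,\varepsilon).$$

The $G_\pm$ are polynomials with $G=O(|z|^2+|\varepsilon|)$ and $\partial_zG=O(|z|+|\varepsilon|)$. Take a line $s=s_0+\alpha r$, $r\in\mathbb R$, with $\operatorname{Im}\alpha>1/2$ and $|\alpha|<2$. Bounded solutions on this line are exactly the bounded solutions of

$$z_\pm(r)=\mp\alpha\int_0^\infty e^{2i\alpha u}\,G_\pm(r\pm u)\,du . \tag{18}$$

If $\sup|\varepsilon|$ on the line is small, (18) is a contraction in a fixed small ball. Its unique fixed point satisfies $\sup|z|\le C\sup|\varepsilon|$. It is holomorphic in $s_0,\alpha,g,\Delta$, being a uniform limit of holomorphic iterates.

Multiplying $\alpha$ by a real number near 1 does not change $z(0)$. By holomorphy, $z(0)$ is then locally independent of $\alpha$. Shifting $s_0$ along the line shows that $z(0)$, as a function of $s_0$, solves (5). We denote this solution by $W=(x_W,y_W)$.

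The inequality $|\sin z|\ge\frac2\pi\operatorname{dist}(z,\pi\mathbb Z)$ gives, for complex $g$,

$$|\varepsilon|\le\frac{\pi|\Delta|}{2\operatorname{dist}(s,\pi g\mathbb Z)} .$$

For large $s_*$ this yields three properties.

(a) For real $g$, or for $\kappa=0$, take vertical lines. On $[s_*,S/2]$ the solution $W$ lies within $C/s$ of the centre, and $|W'|\le C/s^2$ by Cauchy's estimate. Uniqueness and the symmetries of (5) show that $W$ is real there and that $y_W(S/2)=0$.

(b) On the vertical line through $s_*$ we have $\varepsilon-\Delta/s=O(1/g)$. So $W(s_*)$ differs from its value at $\kappa=0$ by $O(1/g)$.

(c) For $\operatorname{Re}g>s_*$, take $s_0=s_*$ and $\alpha=i\exp(\frac i2\arg g)$. The distance from this line to the pole $j\pi g$ is
$$\cos(\tfrac12\arg g)\,\big|s_*-j\pi|g|\big|\ge s_*/\sqrt2 .$$
So $W(s_*)$ is a bounded holomorphic function of $g$ in this half-plane.

Let $D$ be the difference between a real solution and $W$. It obeys Hamilton's equations with

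$$\mathcal E=H(W+D)-H(W)-\nabla H(W)\cdot D .$$

The Hessian of $-Q$ at the centre is positive definite, so $\mathcal E$ is comparable to $|D|^2$ for small $D$. Moreover,

$$d\mathcal E/ds=O(|\varepsilon'|+|W'|)\,|D|^2=O(s^{-2})\,\mathcal E .$$

Hence, if $D$ is small at one point of $[s_*,S/2]$, then $|D|$ stays comparable to that value on the whole interval, uniformly in $g$.

For $\kappa=0$ this means that $D\to0$ forces $D\equiv0$. Thus $\delta_0$ is exceptional exactly when the edge solution equals $W$ at $s_*$. On any bounded interval of $\delta_0$ a single $s_*$ suffices. This condition is analytic in $\delta_0$ and fails for $\delta_0\le0.225$. Therefore the exceptional detunings have no finite accumulation point.

Now fix an exceptional $\delta_0$ and let $D=w-W$. By (b), $D=O(1/g)$ at $s_*$, and so on all of $[s_*,S/2]$. Since $y_W(S/2)=0$, the same is true for the mirror image. It follows that (15) and (16) hold with $P_0=P_1=1/3$ and $F\equiv0$.

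It remains to find exact returns. The quantity $\chi=\sqrt3D_x+iD_y$ satisfies

$$\chi'=-2i\chi+O(1/s_*)|\chi| .$$

For large $s_*$ and $g$, its argument therefore decreases at a rate of at least 1 whenever $\chi\neq0$.

Suppose there are no returns for $g\ge g_2$. Then $\operatorname{Im}\chi(S/2)=y(S/2)\ne0$ for these $g$. So $\chi$ never vanishes, and $\arg\chi$ can be chosen continuous in $(s,g)$ and bounded at $s=S/2$. Consequently

$$\arg\chi(s_*)\ge\pi g/2-\text{const}. \tag{19}$$

Thus $D_y(s_*)$, as a function of the amplitude, has at least $g/2-\text{const}$ real zeros below $g$. These zeros $g_j$ satisfy $\sum1/g_j=\infty$.

On the other hand, $D_y(s_*)$ is bounded and holomorphic in a right half-plane of $g$. This follows from (c) and the holomorphy of $y(s_*)$ in $\kappa$. By the Blaschke condition [12], the large real zeros of such a function satisfy $\sum1/g_j<\infty$, unless it vanishes identically. Hence $D_y(s_*)\equiv0$. But then $\arg\chi(s_*)$ is constant, which contradicts (19).

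Together with Section 2 and Result 1, this proves our main statement.

**Result 2 (nonlinear π-theorem).** *For every $\delta_0\ne0$, the amplitudes $U_0>0$ for which $p(+\infty)=0$ form an infinite sequence increasing to infinity. The quantization rule (17) holds for all detunings outside a set that has no finite accumulation point and contains no $|\delta_0|\le0.225$.*

## 4. Small detuning limit

Now let $\delta_0$ be small and $g>0$ arbitrary. In this section all constants, including $c,C>0$, are absolute. Put

$$L=\ln\frac{8}{\gamma\delta_0}=\ln\frac{4\pi^2}{7\zeta(3)\delta_0},\qquad N=1-P,\qquad d=\min(s,S-s).$$

We have $\varepsilon\le C\Delta/d$ and $|\varepsilon^{(j)}|\le C\Delta/d^{j+1}$ for $j\le3$. We follow the solution up to $s_1=\max(S/2,\,S-\Delta^{1/8})$. After that, $P$ changes by at most $2\Delta^{1/8}$, because $|P'|\le2$.

On the first half of the pulse, (6) and (7) give $0\le k\le Q\le C\Delta\min(s,1)$. On the second half, $0\le h'\le\varepsilon'/2$. Hence $0<h\le C\Delta(1+1/d)$ everywhere. Since $Q=h-\varepsilon N/2$,

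$$Q^2+\varepsilon|Q|\le C\Delta^{7/4}\qquad(s\le s_1). \tag{20}$$

We split the motion into *dips*, where $N\ge\Delta^{1/2}$, and *plateaus*, where $N\le\Delta^{1/2}$.

In a dip, $x=Q/N$ and $1-y^2=N+x^2$. So (5) and (20) give

$$(\operatorname{artanh}y)'=1+O(\Delta^{1/4}),\qquad N=(1-y^2)\big(1+O(\Delta^{1/4})\big).$$

Therefore $y$ has one simple zero in a complete dip, and each half of the dip lasts $\frac12\ln(4\Delta^{-1/2})+O(\Delta^{1/4}L)$. Let $\sigma_0=0$. For $j\ge1$, let $\sigma_j$ be the moment of entry into the $j$-th dip plus $\frac12\ln(4\Delta^{-1/2})$. Within that dip,

$$N=\operatorname{sech}^2(s-\sigma_j)+O(\Delta^{1/4}). \tag{21}$$

We also need the lower bound $h\ge c\Delta$. By (7), $h\ge h(S/2)=k(S/2)+\Delta/2g$. For $S\le4$ the last term suffices. For $S>4$ we have $k(S/2)\ge k(1)\ge c\Delta$ by (7) and (21).

On a plateau, $s\ge1$ by (6), so $\varepsilon\le C\Delta^{7/8}$. From (5) and $|Q|\le N$,

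$$N''=4N-6N^2+2\varepsilon Q=4N\big(1+O(\Delta^{1/2})\big).$$

Also $N\ge h/(1+\varepsilon/2)\ge c\Delta$. Comparison with a hyperbolic cosine shows that no plateau lasts longer than $L/2+C$.

A complete plateau has one minimum of $N$. For the plateau following dip $j$, denote this point by $\rho_j$ and put $h_j=h(\rho_j)$. At $\rho_j$ we have $y=0$, so $N=h_j(1+O(\Delta^{1/2}))$. The same comparison shows that each half of the plateau lasts $\frac12\ln(2\Delta^{1/2}/h_j)+O(\Delta^{1/2}L)$. Adding the durations,

$$\sigma_{j+1}-\sigma_j=\ln(8/h_j)+O(\Delta^{1/4}L). \tag{22}$$

Since $h_j\le C\Delta^{7/8}$, each half lasts at least $cL$. In particular $d(\rho_j)\ge cL$ and $g\ge cL$. Formula (21) also holds on the half-plateaus adjacent to the dip.

To compute $h_0$, write $\varepsilon=\Delta/s+\tilde\varepsilon$. Then (7) gives exactly

$$h(s)=\frac{\delta_0}s+\delta_0\int_0^s\frac{P}{u^2}\,du+\frac12\int_0^s\tilde\varepsilon'N\,du .$$

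At $s=\rho_0$, the first two terms sum to $\delta_0(\gamma+O(\Delta^{1/8}))$ by (6) and (21). In the third, $\tilde\varepsilon'=\Delta/6g^2+O(\Delta u^2/g^4)$. Hence

$$h_0=\delta_0\big(\gamma+1/6g^2+O(L^{-4})\big).$$

For the later plateaus, insert (21) in $h'=\varepsilon'N/2$ and expand $\varepsilon'$ about each $\sigma_i$. Since $\operatorname{sech}^2$ is even and has integral 2, dip $i$ contributes $\varepsilon'(\sigma_i)+O(\Delta/d(\sigma_i)^4)$. The dips are at least $cL$ apart, so these errors sum to $O(\Delta L^{-4})$. The remainder in (21) and the truncated tails contribute $O(\Delta^{1+c})$ in total. Thus

$$h_j=\delta_0\big(\gamma-B_j+O(L^{-4})\big),\qquad B_j=\frac1{g^2}\Big(2\sum_{i=1}^j\frac{\cos(\sigma_i/g)}{\sin^2(\sigma_i/g)}-\frac16\Big). \tag{23}$$

Here $B_j=O(L^{-2})$ uniformly in $j$ and $g$, because $g\sin(\sigma_i/g)\ge2d(\sigma_i)/\pi$. With (22),

$$\sigma_{j+1}-\sigma_j=L+B_j/\gamma+O(L^{-4}). \tag{24}$$

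Let $J$ be the last dip entered before $s_1$, and continue the sequence by $\sigma_{j+1}=\sigma_j+L$ for $j\ge J$. The duration bounds give $S\le\sigma_J+3L/4+C$. So the added terms $\operatorname{sech}^2(s-\sigma_j)$ are $O(\Delta^{1/2})$ on $[0,S]$.

Now consider the returns. On $(0,S/2]$, $y$ vanishes only once in each dip with $j\ge1$, where $x\approx0$ and $y'>0$, and once on each plateau, where $x\approx1$ and $y'<0$. The trajectory therefore avoids the centre and always crosses the $x$-axis clockwise around it.

The total angle swept by the time $S/2$ is continuous in $g$. It tends to zero as $g\to0$ and to infinity as $g\to\infty$. So it takes every value $n\pi$ with $n\ge1$. By (8), each such value gives a return at which $p(t)$ has exactly $n$ maxima, and every return arises in this way.

At such a return the solution is its own mirror image, so $\sigma_n=S+O(\Delta^{1/4}L)$. By (24), $g$, $\sigma_i/g$ and $\pi-\sigma_i/g$ equal $nL/\pi$, $\pi i/n$ and $\pi(n-i)/n$, with relative errors $O(L^{-3})$. Summing (24) over $j<n$ gives the last result.

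**Result 3.** *Let $\delta_0>0$ be sufficiently small. For all $U_0>0$ and all $t\le+\infty$,*

$$2p(t)=1-\sum_{j\ge0}\operatorname{sech}^2\!\big(\sqrt2\,U_0\arctan e^t-\sigma_j\big)+O(\delta_0^{1/8}), \tag{25}$$

*where $\sigma_0=0$ and $\sigma_{j+1}-\sigma_j=L+O(L^{-2})$, refined by (24) for $j<J$. On every complete plateau the maximal probability is*

$$p_{\max}=\frac12-\frac{7\zeta(3)}{\pi^2}\,\delta_0\big(1+O(L^{-2})\big). \tag{26}$$

*For each $n\ge1$ there is a complete return with exactly $n$ maxima of $p(t)$, and there are no other kinds of return. Uniformly in $n$, any such return has the amplitude*

$$U_n=\frac{\sqrt2\,n}{\pi}\Big[L+\frac{b_n}{L^2}+O(L^{-4})\Big], \tag{27}$$

*where*

$$b_n=\frac{\pi^2}{\gamma n^2}\Big[\frac2n\sum_{i=1}^{n-1}(n-i)\frac{\cos(\pi i/n)}{\sin^2(\pi i/n)}-\frac16\Big].$$

The coefficients $b_n$ are bounded, with $b_1=-\pi^2/6\gamma$ and $b_n\to\pi^2/3\gamma$.

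We can now assess approximation (3). Its constant $2^{-1/4}=0.8409$ differs from the exact $7\zeta(3)/\pi^2=0.8526$. Its period in $s$ exceeds $L$ by about $0.0138$. This offset does not vanish as $\delta_0\to0$, and it accumulates with each oscillation.

The good agreement in Fig. 8 of [5] is also explained. That figure has $\delta_0=10^{-3}$ and about six oscillations. For these values $b_6/L^2\approx0.011$, which happens to be close to the offset.

## 5. Summary

We have proved that the nonlinear Rosen-Zener model has infinitely many exact returns to the atomic state at every non-zero detuning, as suggested in [5].

At strong coupling, Eqs. (15) and (16) give the time evolution and the final probability for any fixed detuning, with error $O(1/U_0)$ at each fixed time and at the end of the pulse. The two-parameter problem is thereby reduced to the edge problem, which does not contain the amplitude. At small detuning, Eqs. (25)–(27) are explicit and contain no adjustable constant.

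Two questions remain open. For general $\delta_0$ we have no closed form for $Q_\infty$, $\psi_\infty$ and $F$. We have also not decided whether exceptional detunings exist. The π-theorem does not depend on either answer.
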